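\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\widetilde{\vartheta}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\ve}{\mathbf{v}_\ep}
\newcommand{\hv}{\widehat{\mathbf{v}}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
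\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intTO}[1]{\int_0^\tau\!\!\int_\Omega #1 \dx\dt}
\newcommand{\avintO}[1]{\fint_\Omega #1 \dx}
\newcommand{\jump}[1]{\left[\int_\Omega #1 \dx\right]_{0}^{\tau}}

\begin{document}

\title{\bf On the planar limit of rotating Rayleigh--B\'enard convection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fanelli and Feireisl proved that the Navier--Stokes--Fourier system in a rotating cylinder, with gravitational and centrifugal forces of equal strength, has a low Mach number limit with planar velocity. We give a short proof of their theorem, starting from the definition of weak solution. One inequality yields both the uniform bounds and the strong convergence, and all cancellations between thermodynamic coefficients reduce to the symmetry of a $2\times2$ bilinear form.
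\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Thermal convection in a nearly incompressible fluid is usually described by the Oberbeck--Boussinesq equations. For an insulated container, Feireisl and Novotn\'y \cite[Chapter 5]{FN1} obtained these equations as a low Mach number limit of the Navier--Stokes--Fourier (NSF) system. When the boundary temperature is prescribed, the limit acquires a non--local term. This was discovered by Bella, Feireisl and Oschmann \cite{BFO} for well prepared data, and extended to ill prepared data in \cite{FF1}. Chaudhuri and Perisetti \cite{CP} have recently shown that the term disappears on widening layers. None of these results involves rotation.

Fanelli and Feireisl \cite[Theorem 3.1]{FF} proved that a centrifugal force comparable to gravity leads to a different limit, in which a planar velocity is coupled with a three--dimensional temperature. Their proof, the only one we know of, follows \cite{BFO}. It takes the general relative energy inequality of \cite{CF,FN2} as given and applies it twice. The first application gives uniform bounds, the details being those of \cite[Section 5.1]{BFO}. The second one generates terms with negative powers of the Mach number. These are removed by a long chain of expansions and of identities between thermodynamic coefficients.

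Our aim is to prove the same theorem in a few pages, without quoting either the relative energy inequality or the uniform bounds. The simplification comes from three observations.
\begin{itemize}
\item It is enough to modulate the energy by means of the \emph{linearised} pressure and entropy of the target solution. Apart from the Coriolis force, all singular terms then cancel exactly when the balance laws are added.
\item A separate a priori estimate is not needed. We obtain one Gr\"onwall inequality whose source term is \emph{linear} in the error. A crude bound on this term gives the uniform estimates, and its weak convergence to zero gives the theorem.
\item The limit of the source term vanishes because of the one--line identity \eqref{sym}, which is Maxwell's relation. The non--local term requires no separate treatment.
\end{itemize}

Several tools are borrowed. The method is a variant of the relative entropy, or modulated energy, method, see Dafermos \cite{Daf} and Brenier \cite{Bre}. The function $H$ of Section \ref{s:bounds} and the splitting into essential and residual sets come from \cite{FN1}, and the ballistic energy inequality comes from \cite{CF}. Controlling high temperatures by the heat conduction, and passing to weak limits in the remainder, are ideas used in \cite{BFO}. Our treatment of the Coriolis force, by a stream function and the Taylor--Proudman argument, is that of \cite{FF}.

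\subsection{Problem formulation}

\subsubsection{Physical domain}

The fluid fills the cylinder $\Omega=B\times(0,1)$, where $B\subset\mathbb{R}^2$ is a disc centred at the origin. We write $x=(x_h,x_3)$, fix $T>0$, and put $\Omega_T=(0,T)\times\Omega$. In the frame rotating about $\ez=(0,0,1)$, gravity and the centrifugal force have the joint potential
\[
F=G+\tfrac12|x_h|^2,\qquad G=-gx_3 .
\]

\subsubsection{Primitive system}

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ obey the scaled NSF system
\begin{equation}\label{NSF}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\Grad p+\frac2{\sqrt\ep}\,\ez\times\vr\vu&=\Div\mathbb{S}+\frac1\ep\vr\Grad F,\\
\partial_t(\vr e)+\Div(\vr e\vu)-\Div(\kappa(\vt)\Grad\vt)&=\ep^2\,\mathbb{S}:\Grad\vu-p\,\Div\vu .
\end{aligned}
\end{equation}
Here $p=p(\vr,\vt)$ is the pressure, $e=e(\vr,\vt)$ is the internal energy, and
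\[
\mathbb{S}=2\mu(\vt)\Ds^0\vu+\eta(\vt)\Div\vu\,\mathbb{I},\qquad
\Ds^0\vu=\Ds\vu-\tfrac13\Div\vu\,\mathbb{I},\qquad \Ds\vu=\tfrac12(\Grad\vu+\Grad^t\vu).
\]

\subsection{Singular limit}

The Mach number in \eqref{NSF} is $\ep$, and the Froude and Rossby numbers are of order $\sqrt\ep$. As $\ep\to0$, the momentum equation imposes two constraints. At order $1/\ep$, the pressure gradient balances the potential force (the Boussinesq relation). At order $1/\sqrt\ep$, the Coriolis force must be a gradient, so the velocity is planar (the Taylor--Proudman theorem). These two constraints are exactly what makes our source term vanish.

Section \ref{s:NSF} lists the hypotheses, and Section \ref{s:main} contains the theorem. The basic inequality is derived in Section \ref{s:bounds}, and the limit is performed in Section \ref{s:limit}. We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $\ep$.

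\section{Weak solutions of the Navier--Stokes--Fourier system}\label{s:NSF}

All hypotheses are those of \cite{FF}.

\subsection{Constitutive relations}

With $Z=\vr/\vt^{3/2}$ and $a>0$, the pressure, the internal energy and the entropy are
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr\,\mathcal{S}(Z)+\frac{4a}3\vt^3 .
\]
We assume $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{EOS}
0<-Z\mathcal{S}'(Z)=\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z}\lesssim1,\qquad
\lim_{Z\to\infty}\mathcal{S}(Z)=0,\qquad \liminf_{Z\to\infty}\frac{P(Z)}Z>0 .
\end{equation}
These formulae give Gibbs' law $\vt Ds=De+pD(1/\vr)$, together with
\begin{equation}\label{Max}
\partial_\vr p>0,\qquad \partial_\vt(\vr s)\ge4a\vt^2,\qquad \vr^2\partial_\vr s=-\partial_\vt p\quad\mbox{(Maxwell's relation)}.
\end{equation}
They also give the growth bounds
\begin{equation}\label{growth}
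\Lambda:=1+\vr^{5/3}+\vt^4\lesssim1+\vr e\lesssim\Lambda,\qquad 0\le p\le\vr e,\qquad 0\le\vr s\lesssim1+\vr+\vt^3 .
\end{equation}
Indeed, $0\le\mathcal{S}\lesssim1+1/Z$. Moreover $(PZ^{-5/3})'=\frac23Z^{-2/3}\mathcal{S}'$, so $PZ^{-5/3}$ decreases to a limit $p_\infty$, and $P/Z\le p_\infty Z^{2/3}+\frac23\mathcal{S}$. Thus \eqref{EOS} forces $p_\infty>0$, and $Z^{5/3}\lesssim P\lesssim1+Z^{5/3}$.

The transport coefficients are of class $C^1$ and satisfy
\begin{equation}\label{transp}
1+\vt\lesssim\mu,\quad|\mu'|\lesssim1,\qquad0\le\eta\lesssim1+\vt,\qquad1+\vt^\beta\lesssim\kappa\lesssim1+\vt^\beta,\quad\beta>6 .
\end{equation}

\subsection{Boundary and initial conditions}

Fix constants $\Ov\vr,\Ov\vt>0$ and a smooth function $\vt_B$ on $\mathbb{R}^3$. We require
\begin{gather}
\vu=0\ \mbox{ on }\partial B\times(0,1),\qquad \vu\cdot\ez=0\ \mbox{ on }B\times\{0,1\},\label{BCu}\\
\vt=\Ov\vt+\ep\vt_B\ \mbox{ on }\partial\Omega .\label{BCt}
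\end{gather}
The tangential stress vanishes on $B\times\{0,1\}$; this is encoded in \eqref{mom} below. The initial data are
\begin{equation}\label{IC}
\vr(0)=\Ov\vr+\ep\cR_{0,\ep},\quad\intO{\cR_{0,\ep}}=0,\qquad\vt(0)=\Ov\vt+\ep\cT_{0,\ep},\qquad\vu(0)=\vu_{0,\ep}.
\end{equation}

\subsection{Weak formulation}

\begin{Definition}[{\bf Weak solution}]\label{def}
A weak solution of \eqref{NSF}, \eqref{BCu}--\eqref{IC} is a triple $(\vr,\vt,\vu)$ with $\vr\ge0$, $\vt>0$ a.e.,
\[
\vr\in L^\infty(0,T;L^{5/3}(\Omega)),\qquad\vu,\ \vt,\ \vt^{\beta/2},\ \log\vt\in L^2(0,T;W^{1,2}(\Omega)),\qquad\vr|\vu|^2\in L^1(\Omega_T),
\]
which satisfies \eqref{BCu}, \eqref{BCt} in the sense of traces and has the following property. Let $\varphi$, $\bfphi$, $\tvt$ be of class $C^1$ on $\Ov{\Omega_T}$, with $\bfphi$ satisfying \eqref{BCu} and $\tvt>0$ satisfying \eqref{BCt}. Then, for a.a. $\tau\in(0,T)$ and with the values at $t=0$ given by \eqref{IC}, we have:
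\begin{itemize}
\item the {\bf equation of continuity}
\begin{equation}\label{cont}
\jump{\vr\varphi}=\intTO{\vr\,(\partial_t\varphi+\vu\cdot\Grad\varphi)};
\end{equation}
\item the {\bf momentum equation}
\begin{align}
\jump{\vr\vu\cdot\bfphi}&=\intTO{\Big(\vr\vu\cdot(\partial_t\bfphi+\vu\cdot\Grad\bfphi)-\mathbb{S}:\Grad\bfphi\Big)}\nonumber\\
&\quad+\intTO{\Big(\frac p{\ep^2}\Div\bfphi+\frac\vr\ep\Grad F\cdot\bfphi-\frac2{\sqrt\ep}(\ez\times\vr\vu)\cdot\bfphi\Big)};\label{mom}
\end{align}
\item the {\bf ballistic energy inequality}
\begin{align}
&\jump{\Big(\frac12\vr|\vu|^2+\frac{\vr e-\tvt\vr s}{\ep^2}\Big)}
+\intTO{\frac\tvt\vt\Big(\mathbb{S}:\Grad\vu+\frac{\kappa|\Grad\vt|^2}{\ep^2\vt}\Big)}\nonumber\\
&\qquad\le\intTO{\Big(\frac1\ep\vr\vu\cdot\Grad F-\frac{\vr s}{\ep^2}(\partial_t\tvt+\vu\cdot\Grad\tvt)+\frac{\kappa\Grad\vt\cdot\Grad\tvt}{\ep^2\vt}\Big)}.\label{ball}
\end{align}
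\end{itemize}
\end{Definition}

Every weak solution in the sense of \cite[Definition 2.2]{FF} is of this kind. The integrated relations follow by letting a cut--off in time tend to the indicator of $[0,\tau]$, and the integrability of $\vr|\vu|^2$ and $|\Grad\vt^{\beta/2}|^2$ is contained in the finiteness of the energy and dissipation integrals. The local entropy inequality required in \cite{FF} will not be used.

\section{Main result}\label{s:main}

A bar indicates evaluation at $(\Ov\vr,\Ov\vt)$; for example $\Ov p_\vr=\partial_\vr p(\Ov\vr,\Ov\vt)$ and $\Ov\mu=\mu(\Ov\vt)$. The target system involves the constants
\[
\alpha=\frac{\Ov p_\vt}{\Ov\vr\,\Ov p_\vr},\qquad c_v=\Ov e_\vt,\qquad c_p=c_v+\frac{\Ov\vt\alpha\Ov p_\vt}{\Ov\vr},\qquad\lambda=1-\frac{c_v}{c_p}\in(0,1).
\]

\begin{Theorem}[{\bf Singular limit}; Fanelli and Feireisl \cite{FF}]\label{main}
Let $(\vr_\ep,\vt_\ep,\vu_\ep)_{\ep>0}$ be weak solutions of \eqref{NSF}, \eqref{BCu}--\eqref{IC}. Assume that $(\cR_{0,\ep},\cT_{0,\ep},\vu_{0,\ep})$ is bounded in $L^\infty(\Omega)$ and converges in $L^1(\Omega)$ to $(\cR_0,\cT_0,\vu_0)$, where $\vu_0=(\vu_{0,h}(x_h),0)$,
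\begin{equation}\label{data}
\begin{gathered}
\cT_0\in W^{2,q}(\Omega),\quad\vu_{0,h}\in W^{2,q}(B;\mathbb{R}^2)\quad\mbox{for all }1\le q<\infty,\\
\cT_0|_{\partial\Omega}=\vt_B,\qquad\vu_{0,h}|_{\partial B}=0,\qquad{\rm div}_h\vu_{0,h}=0,
\end{gathered}
\end{equation}
and
\begin{equation}\label{prep}
\Ov p_\vr\Grad\cR_0+\Ov p_\vt\Grad\cT_0=\Ov\vr\,\Grad F .
\end{equation}
Then, as $\ep\to0$,
\begin{align*}
\frac{\vr_\ep-\Ov\vr}\ep&\to\cR&&\mbox{in }L^\infty(0,T;L^{5/3}(\Omega)),\\
\frac{\vt_\ep-\Ov\vt}\ep-\lambda\avintO{\frac{\vt_\ep-\Ov\vt}\ep}&\to\Theta&&\mbox{in }L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}(\Omega)),\\
\vu_\ep&\to\vU=(\vu_h(t,x_h),0)&&\mbox{in }L^2(0,T;W^{1,2}(\Omega;\mathbb{R}^3)),\\
\sqrt{\vr_\ep}\,\vu_\ep&\to\sqrt{\Ov\vr}\,\vU&&\mbox{in }L^\infty(0,T;L^2(\Omega;\mathbb{R}^3)).
\end{align*}
Here $(\cR,\Theta,\vu_h)$ is the unique strong solution of the target system
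\begin{gather}
\Ov\vr\,(\partial_t\vu_h+\vu_h\cdot\nabla_h\vu_h)+\nabla_h\Pi=\Ov\mu\Delta_h\vu_h+\Big(\int_0^1\cR\,{\rm d}x_3\Big)\nabla_hF,\qquad{\rm div}_h\vu_h=0,\label{TS1}\\
\Ov\vr c_p(\partial_t\Theta+\vu_h\cdot\nabla_h\Theta)-\Ov\vr\,\Ov\vt\alpha\,\vu_h\cdot\nabla_hF=\Ov\kappa\Delta_x\Theta,\label{TS2}\\
\Ov p_\vr\Grad\cR+\Ov p_\vt\Grad\Theta=\Ov\vr\,\Grad F,\qquad\intO{\cR}=0,\label{TS3}
\end{gather}
with \eqref{TS1} posed in $(0,T)\times B$ and \eqref{TS2}, \eqref{TS3} in $\Omega_T$, subject to
\begin{equation}\label{TS4}
\begin{aligned}
\vu_h|_{\partial B}&=0,&\qquad\Theta|_{\partial\Omega}&=\vt_B-\frac\lambda{1-\lambda}\avintO{\Theta},\\
\vu_h(0)&=\vu_{0,h},&\Theta(0)&=\cT_0-\lambda\avintO{\cT_0}.
\end{aligned}
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{FF}, the first two limits are stated with $L^1(\Omega)$ in place of $L^{5/3}(\Omega)$ and $L^2(\Omega)$. Hypothesis \eqref{prep} is printed there without the factor $\frac12$ in front of $|x_h|^2$. This is a misprint, since the hypothesis is \eqref{TS3} at $t=0$.
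\end{Remark}

\subsection{Strong solutions of the target system}

As in \cite{FF}, we quote the well--posedness of the target system. It is due to Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite[Theorem 2.1]{FGS}, who eliminate $\cR$ by \eqref{TS3} and normalise the constants. Apart from textbook facts, this is the only result we use without proof.

\begin{Proposition}[{\bf Strong solutions}]\label{strong}
Under \eqref{data}, problem \eqref{TS1}--\eqref{TS4} has exactly one solution such that $\vu_h$ and $\Theta$ belong to $L^q(0,T;W^{2,q})\cap W^{1,q}(0,T;L^q)$ for all $1\le q<\infty$.
\end{Proposition}

By the parabolic Sobolev embedding with $q>5$, functions in this class belong to $C([0,T];C^1(\Ov\Omega))$. Any function in the latter space whose time derivative lies in $L^5(\Omega_T)$ may be used in \eqref{cont}--\eqref{ball}, provided it has the required sign and boundary values. Indeed, mollification in time preserves these conditions, and $\vr,\vr\vu,\vr s\in L^{5/4}(\Omega_T)$.

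\subsection{Entropy form of the target system}

Put $k_1=\Ov p_\vr/\Ov\vr>0$, $k_2=\Ov\vr c_v/\Ov\vt>0$ and $b=\Ov p_\vt/\Ov\vr$. For $\xi\in\mathbb{R}^2$, let
\[
\pi(\xi)=k_1\xi_1+b\,\xi_2,\qquad\sigma(\xi)=k_2\xi_2-b\,\xi_1,\qquad Q(\xi)=\tfrac12(k_1\xi_1^2+k_2\xi_2^2).
\]
By Gibbs' law and \eqref{Max}, $\Ov\vr\pi$ and $\sigma$ are the differentials of $p$ and $\vr(s-\Ov s)$ at $(\Ov\vr,\Ov\vt)$. Since the same $b$ appears in both,
\begin{equation}\label{sym}
\boxed{\ \xi_1\,\pi(\zeta)+\sigma(\xi)\,\zeta_2=k_1\xi_1\zeta_1+k_2\xi_2\zeta_2=\zeta_1\,\pi(\xi)+\sigma(\zeta)\,\xi_2\quad\mbox{for all }\xi,\zeta\in\mathbb{R}^2.\ }
\end{equation}

Define $\cT$ by $\Theta=\cT-\lambda\avintO{\cT}$, and write
\[
z=(\cR,\cT),\qquad D_t=\partial_t+\vU\cdot\Grad .
\]
By \eqref{prep}, \eqref{TS3} and \eqref{TS4}, we have $\cT|_{\partial\Omega}=\vt_B$ and $z(0)=(\cR_0,\cT_0)$. Equations \eqref{TS3} and \eqref{TS2} become
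\begin{equation}\label{ent}
\pi(z)=F+\chi(t),\qquad D_t\sigma(z)=\frac{\Ov\kappa}{\Ov\vt}\Delta_x\cT,
\end{equation}
where $\chi=\avintO{(b\cT-F)}$. The first relation shows that $\cR$ is as regular as $\cT$. To check the second, eliminate $\cR$ and use $b/k_1=\Ov\vr\alpha$ and $k_2+b^2/k_1=\Ov\vr c_p/\Ov\vt$, which gives
\[
\Ov\vt\,\sigma(z)=\Ov\vr c_p\Theta-\Ov\vr\,\Ov\vt\alpha\Big(F-\avintO{F}\Big).
\]

Finally, take $\xi=z$ in \eqref{sym} and let $\zeta$ be a derivative of $z$. We get
\begin{equation}\label{dQ}
\Grad Q(z)=\cR\Grad F+\sigma(z)\Grad\cT,\qquad D_tQ(z)=\cR\,(\vU\cdot\Grad F+\chi')+\sigma(z)D_t\cT .
\end{equation}

\section{Uniform bounds}\label{s:bounds}

From now on $\ep$ is small, constants may depend on the target solution, and $o(1)$ denotes a number that tends to zero with $\ep$. We drop the index from $(\vr_\ep,\vt_\ep,\vu_\ep)$ and set
\[
z_\ep=(\cR_\ep,\cT_\ep)=\Big(\frac{\vr-\Ov\vr}\ep,\frac{\vt-\Ov\vt}\ep\Big),\qquad\Sigma_\ep=\frac{\vr(s-\Ov s)}\ep,\qquad\ve=\vu-\vU .
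\]
Conservation of mass gives $\intO{\cR_\ep}=0$.

\subsection{Modulated energy}

Let $\Ov\gamma=\Ov e-\Ov\vt\,\Ov s+\Ov p/\Ov\vr$. By Gibbs' law,
\[
H:=\vr e-\Ov\vt\vr s-\Ov\gamma\vr+\Ov p
=\int_{\Ov\vr}^\vr(\vr-r)\frac{\partial_\vr p(r,\Ov\vt)}r\,{\rm d}r+\int_{\Ov\vt}^\vt(\theta-\Ov\vt)\,\partial_\vt(\vr s)(\vr,\theta)\,{\rm d}\theta .
\]
By \eqref{Max}, $H$ has a positive lower bound outside any neighbourhood of $(\Ov\vr,\Ov\vt)$. By \eqref{growth}, $H\ge c\Lambda-C$ with $c>0$. Thus, writing $\xi=(\vr-\Ov\vr,\vt-\Ov\vt)$,
\begin{equation}\label{H}
H=Q(\xi)+o(|\xi|^2)\ \mbox{ as }\xi\to0,\qquad H\ge c_d\,\Lambda\ \mbox{ for }|\xi|\ge d,
\end{equation}
where $c_d>0$ for each $d>0$. Our modulated energy density is $\frac12\vr|\ve|^2+h_\ep$, with
\[
h_\ep=\frac H{\ep^2}-\cR_\ep\,\pi(z)-\Sigma_\ep\cT+Q(z).
\]
We compare $h_\ep$ with
\[
N_\ep=\begin{cases}|z_\ep-z|^2&\mbox{on the essential set }\{\ep|z_\ep|\le d\},\\ \ep^{-2}\Lambda&\mbox{on the residual set }\{\ep|z_\ep|>d\}.\end{cases}
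\]

\begin{Lemma}[{\bf Coercivity}]\label{coer}
There are $0<d<\frac12\min\{\Ov\vr,\Ov\vt\}$ and $c>0$ such that $h_\ep\ge cN_\ep-o(1)$ in $\Omega_T$. At $t=0$, we have $\intO{(\frac12\vr|\ve|^2+h_\ep)}\to0$.
\end{Lemma}

\begin{proof}
By \eqref{sym},
\[
h_\ep-Q(z_\ep-z)=\big(\ep^{-2}H-Q(z_\ep)\big)-\big(\Sigma_\ep-\sigma(z_\ep)\big)\cT .
\]
Use \eqref{H}, the differentiability of $\vr(s-\Ov s)$ and the boundedness of $z$. They give a non--decreasing function $\omega$, independent of $\ep$ and $d$, such that $\omega(0+)=0$ and
\begin{equation}\label{taylor}
|h_\ep-Q(z_\ep-z)|\le\omega(\ep|z_\ep|)\,(1+|z_\ep-z|^2)\quad\mbox{on the essential set}.
\end{equation}
Fix $d$ with $\omega(d)\le\frac18\min\{k_1,k_2\}$. The right--hand side of \eqref{taylor} is at most $\frac12Q(z_\ep-z)$ if $|z_\ep-z|\ge1$, and at most $2\omega(C\ep)$ otherwise. On the residual set, the first term of $h_\ep$ is at least $c_d\,\ep^{-2}\Lambda$, while the others are $O(\ep^{-1}\Lambda)$. This proves the first claim.

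At $t=0$, $z_\ep-z$ and $\ve$ are bounded and tend to zero in $L^2(\Omega)$. Every point is then essential, and the second claim follows from \eqref{taylor}.
\end{proof}

We put
\[
E_\ep(t)=\intO{\big(\vr|\ve|^2+N_\ep\big)}.
\]
Checking the two sets separately and using \eqref{growth}, we also see that
\begin{equation}\label{N}
|\cR_\ep|^{5/3}+|\cT_\ep|^2+|\Sigma_\ep|^{4/3}\lesssim1+N_\ep,\qquad|\cR_\ep-\cR|^{5/3}+|\cT_\ep-\cT|^2\lesssim N_\ep^{5/6}+N_\ep .
\end{equation}

\subsection{Energy balance}

Let $\tvt=\Ov\vt+\ep\cT$ and $y=\vt/\tvt$. Add \eqref{ball} to \eqref{cont} with $\varphi=(\Ov s\,\cT-F)/\ep-\Ov\gamma/\ep^2$. This gives
\begin{align*}
&\jump{\Big(\frac12\vr|\vu|^2+\frac H{\ep^2}-\cR_\ep F-\Sigma_\ep\cT\Big)}+\intTO{\frac1y\Big(\mathbb{S}:\Grad\vu+\frac\kappa\vt|\Grad\cT_\ep|^2\Big)}\\
&\qquad\le\intTO{\Big(\frac\kappa\vt\Grad\cT_\ep\cdot\Grad\cT-\Sigma_\ep(D_t\cT+\ve\cdot\Grad\cT)\Big)}.
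\end{align*}
On the left, $F$ may be replaced by $\pi(z)$ because $\cR_\ep$ has zero mean. Next, subtract \eqref{mom} with $\bfphi=\vU$ from \eqref{cont} with $\varphi=\frac12|\vU|^2$. As $\Div\vU=0$ and $\intO{\vU\cdot\Grad F}=0$,
\begin{align*}
&\jump{\Big(\frac12\vr|\vU|^2-\vr\vu\cdot\vU\Big)}\\
&\qquad=\intTO{\Big(\mathbb{S}:\Grad\vU-\vr\ve\cdot(D_t\vU+\ve\cdot\Grad\vU)-\cR_\ep\vU\cdot\Grad F\Big)}+K_\ep(\tau),
\end{align*}
where $K_\ep(\tau)=\frac2{\sqrt\ep}\intTO{\vr\vu\cdot(\vU\times\ez)}$. Finally, by \eqref{dQ} and $\intO{\cR}=0$,
\[
\jump{Q(z)}=\intTO{\big(\cR\,\vU\cdot\Grad F+\sigma(z)D_t\cT\big)}.
\]
The sum of these three relations is
\begin{align}
&\jump{\Big(\frac12\vr|\ve|^2+h_\ep\Big)}+\int_0^\tau(J_\ep+L_\ep)\dt\nonumber\\
&\qquad\le K_\ep(\tau)-\intTO{\Big(\vr\ve\cdot(\ve\cdot\Grad\vU)+\big(\Sigma_\ep-\sigma(z)\big)\ve\cdot\Grad\cT\Big)},\label{bal}
\end{align}
with the dissipation
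\begin{align*}
J_\ep&=\intO{\Big(\mathbb{S}:\Big(\frac{\Grad\vu}y-\Grad\vU\Big)-2\Ov\mu\,\Ds\vU:\Grad\ve\Big)}\\
&\quad+\intO{\Big(\frac\kappa\vt\Grad\cT_\ep\cdot\Big(\frac{\Grad\cT_\ep}y-\Grad\cT\Big)-\frac{\Ov\kappa}{\Ov\vt}\Grad\cT\cdot\Grad(\cT_\ep-\cT)\Big)}
\end{align*}
and the linear term
\begin{align}
L_\ep&=\intO{\Big(\vr\ve\cdot D_t\vU+\sigma(z)\,\ve\cdot\Grad\cT+2\Ov\mu\,\Ds\vU:\Grad\ve\Big)}\nonumber\\
&\quad+\intO{\Big((\cR_\ep-\cR)\,\vU\cdot\Grad F+\big(\Sigma_\ep-\sigma(z)\big)D_t\cT+\frac{\Ov\kappa}{\Ov\vt}\Grad\cT\cdot\Grad(\cT_\ep-\cT)\Big)}.\label{L}
\end{align}
The terms containing $\Ov\mu$ and $\Ov\kappa$ have been subtracted in $J_\ep$ and added in $L_\ep$.

\subsection{Energy estimates}

The function $w_\ep=(y^{\beta/2}-1)/\ep$ belongs to $L^2(0,T;W^{1,2}_0(\Omega))$. Set
\[
\cD_\ep(t)=\|\ve\|^2_{W^{1,2}(\Omega)}+\|\cT_\ep-\cT\|^2_{W^{1,2}(\Omega)}+\|w_\ep\|^2_{L^2(\Omega)}.
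\]
By Definition \ref{def}, both $E_\ep$ and $\cD_\ep$ are integrable in time.

\begin{Proposition}[{\bf Basic inequality}]\label{basic}
For a.a. $\tau\in(0,T)$,
\begin{equation}\label{key}
E_\ep(\tau)+\int_0^\tau\cD_\ep\dt\lesssim\int_0^\tau E_\ep\dt+\Big|\int_0^\tau L_\ep\dt\Big|+o(1).
\end{equation}
\end{Proposition}

\begin{proof}
We estimate the terms of \eqref{bal} other than $L_\ep$.

\medskip\noindent$\bullet$ \emph{Dissipation.} The bulk viscosity contributes $\eta(\Div\vu)^2/y\ge0$ to $J_\ep$, and we discard it. Both integrands in $J_\ep$ then have the form $I=mX\cdot(X/y-Y)-\Ov m\,Y\cdot(X-Y)$, where
\[
(m,X,Y)=(2\mu,\ \Ds^0\vu,\ \Ds\vU)\qquad\mbox{or}\qquad(m,X,Y)=(\kappa/\vt,\ \Grad\cT_\ep,\ \Grad\cT).
\]
In both cases $Y$ is bounded, $1+y\lesssim m$ and $\vt m\lesssim1+\vt^\beta$, by \eqref{transp}. With $W=X-yY$,
\[
I=\frac my|W|^2+(m-\Ov m)\,Y\cdot W-\Ov m(y-1)|Y|^2\ge\frac m{2y}|W|^2-C\Big(\frac{\vt(m-\Ov m)^2}m+|y-1|\Big).
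\]
The fraction $\vt(m-\Ov m)^2/m$ is $O(|\vt-\Ov\vt|)$ near $\Ov\vt$ and $O(1+\vt^\beta)$ everywhere. Hence it is bounded by a multiple of $|\vt-\Ov\vt|+|\vt-\Ov\vt|^\beta$. Since
\[
|\vt-\Ov\vt|\lesssim\ep+|y-1|,\qquad|y-1|+|y-1|^{\beta/2}\le2\ep|w_\ep|,
\]
we obtain
\[
I\ge\frac m{2y}|W|^2-C\ep(1+w_\ep^2),\qquad|X-Y|^2\lesssim\frac my|W|^2+\ep^2w_\ep^2 .
\]
In the thermal case $\Grad y=\ep W/\tvt$, so that also
\[
|\Grad w_\ep|^2\lesssim y^{\beta-2}|W|^2\lesssim\frac my|W|^2 .
\]
In the viscous case $X-Y=\Ds^0\ve$, and we have Korn's identity
\[
2\intO{|\Ds^0\ve|^2}=\intO{\Big(|\Grad\ve|^2+\frac13|\Div\ve|^2\Big)}.
\]
To see it, extend $\ve$ by zero for $x_h\notin B$, reflect it to a field $2$--periodic in $x_3$ (horizontal part even, vertical part odd), and integrate by parts; this is allowed by \eqref{BCu}. Now $\ve$, $\cT_\ep-\cT$ and $w_\ep$ vanish on the lateral boundary, so Poincar\'e's inequality applies to all three. For small $\ep$ we conclude that
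\begin{equation}\label{e1}
J_\ep\ge c\,\cD_\ep-C\ep,\qquad c>0 .
\end{equation}

\medskip\noindent$\bullet$ \emph{Quadratic terms.} Clearly $|\vr\ve\cdot(\ve\cdot\Grad\vU)|\lesssim\vr|\ve|^2$. On the essential set, compare the values of the $C^1$ function $\vr(s-\Ov s)$ at $(\vr,\vt)$ and at $(\Ov\vr,\Ov\vt)+\ep z$. This gives $|\Sigma_\ep-\sigma(z)|\lesssim\sqrt{N_\ep}+o(1)$. On the residual set, \eqref{growth} and $\beta/2>3$ give, for any $\delta>0$,
\[
|\Sigma_\ep-\sigma(z)|\le C\,\frac{1+\vr+\vt^3}\ep\le\delta|w_\ep|+C_\delta\frac{1+\vr}\ep\le\delta|w_\ep|+C_\delta(1+\sqrt\vr)\sqrt{N_\ep}.
\]
By Young's inequality, for each fixed $\delta>0$,
\begin{equation}\label{e2}
\intO{|\Sigma_\ep-\sigma(z)|\,|\ve|}\le\delta\,\cD_\ep+C_\delta E_\ep+o(1).
\end{equation}

\medskip\noindent$\bullet$ \emph{Coriolis force.} As ${\rm div}_h\vu_h=0$ in a disc, $2\vU\times\ez=\Grad\Phi$ for a function $\Phi(t,x_h)$ with zero mean, which is at least as regular as $\vU$. By \eqref{cont} and \eqref{N},
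\begin{equation}\label{e3}
K_\ep(\tau)=\sqrt\ep\left(\jump{\cR_\ep\Phi}-\intTO{\cR_\ep\partial_t\Phi}\right)\lesssim\sqrt\ep\,\Big(1+E_\ep(\tau)+\int_0^\tau E_\ep\dt\Big).
\end{equation}

Insert Lemma \ref{coer} and \eqref{e1}--\eqref{e3} in \eqref{bal}. Choosing first $\delta$ and then $\ep$ small, we get \eqref{key}.
\end{proof}

The uniform bounds follow at once. We have $\vr|\ve||D_t\vU|\le\vr|\ve|^2+\vr^{5/3}+|D_t\vU|^5$. Thus \eqref{N} and Young's inequality give, for any $\delta>0$,
\[
|L_\ep|\le\delta\,\cD_\ep+C_\delta\Big(1+E_\ep+\intO{\big(|D_t\vU|^5+|D_t\cT|^4\big)}\Big).
\]
The last integral belongs to $L^1(0,T)$. Taking $\delta$ small and applying Gr\"onwall's lemma to \eqref{key}, we find
\begin{equation}\label{bound}
\|E_\ep\|_{L^\infty(0,T)}+\|\cD_\ep\|_{L^1(0,T)}\lesssim1 .
\end{equation}

\section{Asymptotic limit}\label{s:limit}

In view of \eqref{key}, it remains to show that $L_\ep$ tends weakly to zero.

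\subsection{Weak convergence}

By \eqref{N} and \eqref{bound}, every sequence $\ep\to0$ has a subsequence along which
\begin{gather*}
\ve\rightharpoonup\hv\ \mbox{ in }L^2(0,T;W^{1,2}(\Omega;\mathbb{R}^3)),\\
\cR_\ep-\cR\rightharpoonup\widehat\cR\ \mbox{ in }L^{5/3}(\Omega_T),\qquad\cT_\ep-\cT\rightharpoonup\widehat\cT\ \mbox{ in }L^2(0,T;W^{1,2}_0(\Omega)).
\end{gather*}
The field $\hv$ satisfies \eqref{BCu}, and $\intO{\widehat\cR}=0$. Write $\hz=(\widehat\cR,\widehat\cT)$. Since $W^{1,2}\subset L^6$, the product $\cR_\ep\ve$ is bounded in $L^2(0,T;L^{30/23}(\Omega))$. Hence
\[
\vr\ve=\Ov\vr\ve+\ep\cR_\ep\ve\rightharpoonup\Ov\vr\,\hv\ \mbox{ in }L^{5/4}(\Omega_T),
\]
and \eqref{cont} gives $\Div\hv=0$.

Next, for every $\delta>0$,
\[
|\Sigma_\ep-\sigma(z_\ep)|+\Big|\frac{p-\Ov p}\ep-\Ov\vr\,\pi(z_\ep)\Big|\le\delta|z_\ep|+C_\delta\,\ep\,(1+N_\ep).
\]
This follows from differentiability on the essential set, and from \eqref{growth} on the residual set. By \eqref{bound}, the left--hand side tends to zero in $L^1(\Omega_T)$. Recalling \eqref{N}, we get
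\[
\Sigma_\ep-\sigma(z)\rightharpoonup\sigma(\hz)\ \mbox{ in }L^{4/3}(\Omega_T),\qquad\frac{p-\Ov p}\ep\rightharpoonup\Ov\vr\,\pi(z+\hz)\ \mbox{ in }L^1(\Omega_T).
\]

\subsubsection{The two constraints}

The quantities $\vr\vu$, $\vr\vu\otimes\vu$, $\mathbb{S}$ and $\cR_\ep$ are bounded in $L^1(\Omega_T)$. Multiplied by $\ep$, the momentum equation therefore reads
\begin{equation}\label{constr}
\Grad\Big(\frac{p-\Ov p}\ep-\Ov\vr F\Big)+2\sqrt\ep\,\ez\times\vr\vu=O(\ep)\quad\mbox{in the sense of distributions}.
\end{equation}
In the limit, $\Grad\pi(z+\hz)=\Grad F$. By \eqref{ent}, this means
\begin{equation}\label{c1}
\Grad\pi(\hz)=0 .
\end{equation}
If instead we take the curl of \eqref{constr} and divide by $\sqrt\ep$, the limit is
\[
0={\bf curl}_x\big(\ez\times(\vU+\hv)\big)=\ez\,\Div(\vU+\hv)-\partial_3(\vU+\hv)=-\partial_3\hv .
\]
Together with \eqref{BCu}, this shows that, for a.a. $t$,
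\begin{equation}\label{c2}
\hv=(\hv_h(t,x_h),0),\qquad\hv_h(t,\cdot)\in W^{1,2}_0(B;\mathbb{R}^2),\qquad{\rm div}_h\hv_h=0 .
\end{equation}

\subsection{Strong convergence}

The coefficients in \eqref{L} belong to $L^q(\Omega_T)$ for every finite $q$. Hence $L_\ep\rightharpoonup L^{\rm m}+L^{\rm t}$ in $L^{5/4}(0,T)$, where
\begin{align*}
L^{\rm m}&=\intO{\Big(\Ov\vr\,\hv\cdot D_t\vU+\sigma(z)\,\hv\cdot\Grad\cT+2\Ov\mu\,\Ds\vU:\Grad\hv\Big)},\\
L^{\rm t}&=\intO{\Big(\widehat\cR\,\vU\cdot\Grad F+\sigma(\hz)D_t\cT+\frac{\Ov\kappa}{\Ov\vt}\Grad\cT\cdot\Grad\widehat\cT\Big)}.
\end{align*}

\noindent$\bullet$ By \eqref{dQ}, $\sigma(z)\Grad\cT$ differs from $-\cR\Grad F$ by a gradient. By \eqref{c2}, $\hv_h$ is an admissible test function in \eqref{TS1}. Thus
\[
L^{\rm m}=\intO{\big(\Ov\vr D_t\vU-\cR\Grad F-\Ov\mu\Delta_x\vU\big)\cdot\hv}=0 .
\]

\noindent$\bullet$ Since $\widehat\cR$ has zero mean and $\widehat\cT$ has zero trace, \eqref{ent} and then \eqref{sym} give
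\[
L^{\rm t}=\intO{\Big(\widehat\cR\,\pi(D_tz)+\sigma(\hz)D_t\cT-\sigma(D_tz)\,\widehat\cT\Big)}=\intO{\pi(\hz)\,D_t\cR}=0 .
\]
The last equality holds because $\pi(\hz)$ depends only on $t$, by \eqref{c1}, and $\intO{D_t\cR}=0$.

\medskip
The limit does not depend on the subsequence, so $L_\ep\rightharpoonup0$ in $L^{5/4}(0,T)$ as $\ep\to0$. The primitives $\int_0^\tau L_\ep\dt$ are equicontinuous and tend to zero pointwise, hence uniformly on $[0,T]$. Applying Gr\"onwall's lemma to \eqref{key} once more, we obtain
\[
\|E_\ep\|_{L^\infty(0,T)}+\|\cD_\ep\|_{L^1(0,T)}\to0 .
\]
By \eqref{N} and $\Theta=\cT-\lambda\avintO{\cT}$, this gives the first three limits in Theorem \ref{main}. The fourth follows from
\[
\big|\sqrt\vr\,\vu-\sqrt{\Ov\vr}\,\vU\big|^2\le2\vr|\ve|^2+2\ep|\cR_\ep|\,|\vU|^2 .
\]
Theorem \ref{main} is proved.\qed

\section{Concluding remarks}

\begin{enumerate}
\item Only first derivatives of $p$ and $s$ have been used, so the hypothesis $P\in C^1$ suffices as it stands. The expansion of the pressure term in \cite[Section 5.2]{FF} involves second derivatives of $p$.

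\item The Rossby number enters the estimates only through \eqref{e3} and \eqref{constr}. If $\sqrt\ep$ in the Coriolis force is replaced by ${\rm Ro}_\ep$, with $F$ unchanged, the factor $\sqrt\ep$ in these two formulae becomes $\ep/{\rm Ro}_\ep$. The same proof therefore works whenever ${\rm Ro}_\ep\to0$ and $\ep/{\rm Ro}_\ep\to0$.

\item Like the proof in \cite{FF}, ours uses weak compactness and gives no rate of convergence. By \eqref{key}, the only step that relies on compactness is the decay of $\int_0^\tau L_\ep\dt$. A quantitative argument for non--rotating, widening layers, with $P\in C^2$, is given in \cite{CP}.
\end{enumerate}

\end{document}
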